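\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Symplectic parallel transport\\[2mm]
of trianalytic subvarieties.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
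Let $X$ be a compact trianalytic subvariety of a hyperk\"ahler manifold.
The main theorem of Verbitsky's paper alg-geom/9610010 says that
deformations of $X$ are isomorphic and isometric to $X$, that $X$ is
completely geodesic, and that isometric deformations of its embedding are
holomorphic. We give a short proof, based on Riemann's extension theorem
and Cartan's formula. The first assertion needs a correction: we show that
it is false for some singular $X$, and prove that it always holds for the
normalizations. Smoothness of the normalization comes out of the same
argument.
\end{minipage}
}

\tableofcontents

\section{Introduction.}

\subsection{An overview}

A subset of a hyperk\"ahler manifold is {\bf trianalytic} when it is a
complex subvariety for each of the complex structures given by the
quaternion action. Verbitsky introduced these subsets in \cite{V1} and
described their deformations in \cite[Theorem 1.1]{V2}. The aim of this
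article is a short proof of that theorem, in the following form.

\begin{theorem}\label{main}
Let $I$ be an induced complex structure on a hyperk\"ahler manifold $M$.
Suppose that $X\subset M$ is a compact trianalytic subvariety, and that
$X'\subset (M,I)$ is a deformation of $X$ (Definition \ref{family}). Then
$X'$ is trianalytic, and the normalizations $\tilde X$, $\tilde X'$ are
hyperk\"ahler manifolds immersed in $M$. Moreover:
\begin{description}
\item[(i)] There is a natural isomorphism $\Psi:\tilde X\to\tilde X'$
which preserves the metric and all induced complex
structures.\footnote{It is the parallel transport of a canonical flat
connection, along a path joining $X$ to $X'$.} If $X$ is normal, then so
is $X'$, and $\Psi$ is an isomorphism $X\to X'$.
\item[(ii)] The immersion $\tilde X\to M$ is completely geodesic. Thus the
geodesic distance of each local branch of $X$ agrees locally with that
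of $M$.
\item[(iii)] Let $\phi:X\to M$ be an isometry, that is, a map preserving
the geodesic distance of $M$. If $\phi$ is homotopic to the inclusion (for
instance, through isometries), then $\phi$ is holomorphic on $X$ for every
induced complex structure.
\end{description}
\end{theorem}

Here $X$ may be singular, reducible and of mixed dimension, and $M$ need
not be compact.

\medskip

{\bf Caution.} In \cite{V2}, part (i) is asserted for the singular
varieties $X$, $X'$ themselves, and it is quoted in this form in
\cite[Theorem 7.8]{EV}. {\em That assertion is false, so it is not what we
prove.} For a K3 surface $P$, the subvarieties
$(P\times b)\cup(b\times P)$ of $P\times P$ form a flat family whose
isomorphism class varies with $b\in P$. There are irreducible
counterexamples too (Section \ref{examples}). The passage to
normalizations is the only place where Theorem \ref{main} says less than
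\cite[Theorem 1.1]{V2}. What fails is set-theoretic: whenever $\Psi$
descends to bijections all along the path, the original assertion holds
(Corollary \ref{descent}).

\medskip

The proof runs as follows. The singular set of a trianalytic variety is
trianalytic. Both have even dimension, so the singularities have
codimension at least $2$. Now take a family $\cX$ of such varieties, of
dimension $2k$, over a disc with coordinate $t$, and let $\Omega$ be the
holomorphic symplectic form of $M$. The form $\Omega^k\wedge dt$ has no
zeros on $\cX$ away from a set of codimension $2$. By Lemma \ref{purity},
this forces the normalization of $\cX$ to be smooth, and the form to have
no zeros on it. Hence the normalized family is a proper submersion with
immersed fibres, and the singularities are gone. Finally, move each point
orthogonally to its fibre. By Cartan's formula this motion preserves the
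three K\"ahler forms, and they determine the hyperk\"ahler structure.

\medskip

The argument of \cite{V2} uses hyperholomorphic bundles and Yang--Mills
theory, Killing fields, twistor spaces, and a hypercomplex structure on
the Douady space. Smoothness of $\tilde X$ was proved afterwards by
Verbitsky \cite{V3,V4}, for the wider class of hypercomplex varieties,
through tangent cones and local homogeneity of singularities. The
normalized form of (i) is deduced from these papers in
\cite[Theorem 8.1]{V5}. Kaledin and Verbitsky \cite[Section 3]{KV} sketch
a twistor approach to it, which takes the desingularization theorem as
input and refers to \cite{V2} for the connection. We use none of these
results or tools.

The separate ingredients of our proof have earlier sources. Lemma
\ref{homologous} is Verbitsky's argument from \cite{V1}, and Lemma
\ref{gray} is due to Gray \cite{Gr}. Lemma \ref{purity} is a variant of
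Nobile's theorem on the Nash blow-up \cite{No}; see Hennings \cite{He} for
a closely related statement. The transport argument is Moser's \cite{Mo},
in the form used for symplectic fibrations \cite{GLS}. For holomorphic
versions, and for isotriviality results based on a holomorphic $2$-form,
see \cite{SV} and \cite{Ca}. Part (iii) combines arguments of
Myers--Steenrod \cite{MS} and Lichnerowicz \cite{Li} with an easy case of
a theorem of Malgrange \cite{Mal}. We prove all of these in the form
needed. The simplification comes from applying the parity of dimension and
Lemma \ref{purity} to the total space of the family.

\subsection{Contents}

\begin{itemize}
\item Section \ref{basics} fixes the notation and lists the standard facts
which we use.
\item Section \ref{triana} contains three short lemmas on trianalytic
subvarieties.
\item In Section \ref{normalization} we normalize a family. This gives the
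opening assertions of Theorem \ref{main} and part (ii).
\item Section \ref{transport} proves part (i).
\item Section \ref{isometries} proves part (iii). Its Appendix, which is
not needed for Theorem \ref{main}, treats a weaker notion of isometry.
\item Section \ref{examples} gives the counterexamples.
\end{itemize}

\section{Definitions and standard facts.}\label{basics}

\subsection{Hyperk\"ahler manifolds}

Throughout, $(M,g)$ is a Riemannian manifold with parallel orthogonal
complex structures $I,J,K$ such that $IJ=-JI=K$. The {\bf induced complex
structures} are the operators $L=aI+bJ+cK$ with $a^2+b^2+c^2=1$; any of
them can play the role of $I$. The forms $\omega_L=g(L\cdot,\cdot)$ are
closed, and $\Omega=\omega_J+\sqrt{-1}\,\omega_K$ is holomorphic on
$(M,I)$. Since
\begin{equation}\label{recover}
\omega_K(u,v)=-\omega_J(Iu,v),\qquad g(u,v)=\omega_I(u,Iv),
\end{equation}
the forms $\omega_I,\omega_J,\omega_K$ determine $I$, then $g$, and then
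$J$ and $K$. A subspace of $T_xM$ is {\bf quaternionic} if every $L$
preserves it. On such a subspace $\omega_J$, and therefore $\Omega$, is
non-degenerate.

\subsection{Complex subvarieties}

A {\bf subvariety} is a reduced closed analytic subspace. Dimensions are
complex. We use basic analytic geometry, as in \cite{GR,Fi}, and the
following classical facts.

\begin{description}
\item[Wirtinger's inequality.] On an oriented real $2d$-plane in a
Hermitian space, $\omega^d\le d!\,\Vol$. Equality holds exactly for
complex planes with the complex orientation.
\item[Shiffman's theorem \cite{Sh}.] Let $E$ be a closed subset of a
complex manifold, of $(2d-1)$-dimensional Hausdorff measure zero. The
closure of a subvariety of pure dimension $d$ in the complement of $E$ is
again a subvariety.
\item[Subsets of codimension $2$.] On a normal space, holomorphic
functions extend across analytic subsets of codimension $\ge2$ (Riemann).
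The complement of such a subset in a ball is simply connected.
\end{description}

\subsection{Families}

\begin{definition}\label{family}
A {\bf family of subvarieties} of $(M,I)$ over a connected reduced complex
space $S$ is a closed subspace $\cX\subset(M,I)\times S$, proper and flat
over $S$, whose fibres $X_s$ are subvarieties. The fibres are called
{\bf deformations} of one another.\footnote{So $S$ may be any connected
subspace of the Douady space whose points are subvarieties. Reducedness of
the fibre is a Zariski open condition, so any two subvarieties on one
irreducible component of the Douady space qualify. For non-reduced fibres,
see Remark \ref{nonreduced}.}
\end{definition}

Two points of $S$ can be joined by a finite chain of holomorphic discs,
and the family can be pulled back to each disc. {\em We therefore assume
from now on that $S$ is a manifold}, of dimension $r$. Write
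$\pi:\cX\to S$ for the projection. Flatness and reducedness of the fibres
have the following standard consequences.

\begin{description}
\item[(F1)] The space $\cX$ is reduced, the set
$\Sigma=\bigcup_s\Sing X_s\subset\cX$ is analytic, and
$\pi:\cX\setminus\Sigma\to S$ is a submersion of manifolds.
\item[(F2)] Let $Z$ be an irreducible component of $\cX$, of dimension
$d+r$. Every fibre $Z_s$ is a union of $d$-dimensional irreducible
components of $X_s$.\footnote{This needs a comment only in mixed
dimension. Let $R=\calo_{\cX,x}$, let $t=(t_1,\dots,t_r)$ be coordinates
centred at $\pi(x)$, let $\mathfrak p$ be a minimal prime of $R$, and let
$\mathfrak q$ be a prime minimal over $\mathfrak p+(t)$. The sequence $t$
is regular, so
$r+\operatorname{depth}(R/(t))_{\mathfrak q}
=\operatorname{depth}R_{\mathfrak q}
\le\dim(R/\mathfrak p)_{\mathfrak q}\le r$
by \cite[Theorem 17.2]{Mat}. Thus $\mathfrak q$ has height $r$ over
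$\mathfrak p$, and is an associated, hence minimal, prime of the reduced
ring $R/(t)$.}
They have multiplicity one by (F1), so the subvarieties $Z_s$ are
homologous to each other in $M$.
\end{description}

\section{Three lemmas on trianalytic subvarieties.}\label{triana}

\begin{lemma}\label{parity}
Let $X\subset M$ be trianalytic. Then its tangent spaces at smooth points
are quaternionic, its irreducible components are trianalytic, and
$\Sing X$ meets each component in codimension $\ge2$.
\end{lemma}

\begin{proof}
Let $L,L'$ be induced complex structures. Near an $L$-smooth point, $X$ is
a $C^\infty$ submanifold. Its tangent spaces are $L'$-invariant at the
$L'$-smooth points. These are dense, so all its tangent spaces are
$L'$-invariant, and it is an $L'$-complex submanifold. Hence the smooth
locus is the same for all $L$, and has quaternionic tangent spaces. In
particular, every trianalytic set has even dimension.

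It follows that $\Sing X$ is trianalytic. So is each irreducible component
$X_j$, being the closure of a connected component of the smooth locus. The
dimensions of $X_j$ and of its proper subvariety $X_j\cap\Sing X$ are both
even, so they differ by at least $2$.
\end{proof}

\begin{lemma}\label{homologous}
Let $X,X'\subset(M,I)$ be homologous compact subvarieties of pure
dimension $d$. If $X$ is trianalytic, then so is $X'$.
\end{lemma}

\begin{proof}
We may assume $d>0$. All $L$ give the smooth locus of $X$ the same
orientation, because they form a connected set. Therefore
\[
\int_{X'}\omega_L^d=\int_X\omega_L^d=d!\Vol X
=\int_X\omega_I^d=\int_{X'}\omega_I^d=d!\Vol X'.
\]
By Wirtinger's inequality, $X'\setminus\Sing X'$ is an $L$-complex
submanifold. The set $\Sing X'$ has Hausdorff dimension at most $2d-2$, so
$X'$ is $L$-analytic by Shiffman's theorem.
\end{proof}

\begin{lemma}\label{gray}
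A submanifold of $M$ with quaternionic tangent spaces is {\bf completely
geodesic}, that is, its second fundamental form $B$ is zero.
\end{lemma}

\begin{proof}
Each $L$ is parallel and preserves the tangent and normal spaces, so
$B(u,Lv)=LB(u,v)$. By symmetry of $B$, the same holds in the first
argument. Then $B(Iu,Jv)$ equals both $IJB(u,v)$ and $JIB(u,v)$, whence
$B=0$.
\end{proof}

\section{Normalization of a family.}\label{normalization}

\subsection{Subvarieties with an ambient volume form}

The next lemma involves no hyperk\"ahler geometry. It is essential that
the form $\theta$ is defined on the ambient manifold.

\begin{lemma}\label{purity}
Let $Z$ be a subvariety of pure dimension $m$ in a complex manifold $N$,
with normalization $\nu:\tilde Z\to Z$, and let $\theta$ be a holomorphic
$m$-form on $N$. Let $A\subset Z$ be an analytic subset of codimension
$\ge2$ such that $Z\setminus A$ is smooth and $\theta|_{Z\setminus A}$ has
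no zeros. Then $\tilde Z$ is smooth and $\nu^*\theta$ has no zeros.
\end{lemma}

\begin{proof}
Fix $p\in\tilde Z$, and take coordinates on $N$ centred at $\nu(p)$. After
a generic linear change, each projection $q_j$ to $m$ of the coordinates
is finite on the germ of $Z$. Let $\mu$ be the standard holomorphic volume
form of $\C^m$, and write $\theta=\sum_j c_j\,q_j^*\mu$ with $c_j$
holomorphic.

On $Z\setminus A$, near $\nu(p)$, we have $q_j^*\mu=h_j\theta$, where the
$h_j$ are holomorphic and $\sum_j c_jh_j=1$. By Riemann's theorem the
$h_j$ extend to a neighbourhood of $p$ in $\tilde Z$. Hence $h_j(p)\ne0$
for some $j$.

Put $q=q_j\circ\nu$. Choose a connected neighbourhood $W$ of $p$ on which
$h_j$ has no zeros and $q$ is a finite map onto a ball $D$. This map is a
local isomorphism outside $\nu^{-1}(A)$. The analytic set
$E=q(W\cap\nu^{-1}(A))$ has codimension $\ge 2$, and
\[
q:\;W\setminus q^{-1}(E)\longrightarrow D\setminus E
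\]
is an unramified covering. Its source is connected, since $W$ is normal
and connected, and its target is simply connected. So $q:W\to D$ is a
finite map of degree one onto a manifold, hence an isomorphism. Thus $W$
is smooth, and $\nu^*\theta=h_j^{-1}q^*\mu$ has no zeros on it.
\end{proof}

\subsection{The normalized family is a submersion}

\begin{proposition}\label{submersion}
Let $\cX\to S$ be a family of subvarieties of $(M,I)$ with one trianalytic
fibre, and let $\nu:\tilde\cX\to\cX$ be its normalization. Then every
$X_s$ is trianalytic, and $\tilde\cX\to S$ is a proper submersion of
manifolds. Its fibre over $s$ is the normalization $\tilde X_s$ of $X_s$,
and $\tilde X_s\to M$ is an immersion with quaternionic tangent spaces.
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $\cX$. By (F2) and Lemma
\ref{parity}, one of its fibres is trianalytic, of dimension $2k$, say. By
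(F2) and Lemma \ref{homologous}, all its fibres are trianalytic. This
holds for each $Z$, so every $X_s$ is trianalytic.

By Lemma \ref{parity}, $\Sigma$ meets every $Z_s$ in codimension $\ge2$.
Hence it meets $Z$ in codimension $\ge2$. In local coordinates on $S$, put
\[
\theta=\Omega^k\wedge dt_1\wedge\dots\wedge dt_r .
\]
This form has no zeros on $Z\setminus\Sigma$, because there $\pi$ is a
submersion and $\Omega$ is non-degenerate on its fibres. By Lemma
\ref{purity}, $\tilde Z$ is smooth and $\nu^*\theta$ has no zeros. In
particular $dt_1\wedge\dots\wedge dt_r$ has no zeros on $\tilde Z$, so
$\tilde Z\to S$ is a submersion. Also, $\Omega^k$ has no zeros on its
fibres, so they are immersed in $M$.

The fibre of $\tilde Z$ over $s$ is a $2k$-dimensional manifold, finite
over $Z_s$. It maps isomorphically to $Z_s$ outside the preimage of
$\Sigma$, which has dimension at most $2k-2$. So it is the normalization
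of $Z_s$. Its tangent spaces are quaternionic on a dense set, hence
everywhere. Different components $Z$ meet only inside $\Sigma$, and we
conclude by taking the disjoint union of the $\tilde Z$.
\end{proof}

Thus each $\tilde X_s$ inherits a hyperk\"ahler structure from $M$, and is
completely geodesic by Lemma \ref{gray}. This proves the opening
assertions of Theorem \ref{main} and part (ii).

\section{Parallel transport is a hyperk\"ahler isomorphism.}
\label{transport}

\subsection{The connection}

We keep the setting of Proposition \ref{submersion}, and use the same
letters for $g,\omega_L,\Omega$ and their pullbacks to $\tilde\cX$. Let
$V\subset T\tilde\cX$ be the tangent bundle along the fibres. As $g$ is
positive definite on $V$, the $g$-orthogonal $H$ of $V$ is a complement to
$V$, that is, a {\bf connection}. By properness, a smooth path $\gamma$ in
$S$ gives parallel transport diffeomorphisms
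$\Psi_t:\tilde X_{\gamma(0)}\to\tilde X_{\gamma(t)}$.

\begin{proposition}\label{moser}
The maps $\Psi_t$ preserve the metric and all induced complex structures.
\end{proposition}

\begin{proof}
For a quaternionic subspace of $T_xM$, the $g$-orthogonal and the
$\omega_L$-orthogonal coincide. Hence $\omega_L(H,V)=0$ for all $L$. Pull
the family back along $\gamma$, and let $\xi$ be the horizontal lift of
$d/dt$. The form $\iota_\xi\omega_L$ restricts to zero on every fibre. As
$\omega_L$ is closed, Cartan's formula gives
\[
\frac{d}{dt}\Psi_t^*\omega_L=d\,\Psi_t^*(\iota_\xi\omega_L)=0 .
\]
So $\Psi_t$ preserves $\omega_I,\omega_J,\omega_K$, and we conclude by
\eqref{recover}.
\end{proof}

\begin{remark}
The connection is flat, so the transport depends only on the homotopy
class of the path in $S$. Indeed, $H$ is the $\Omega$-orthogonal of $V$,
hence a holomorphic subbundle. Let $\xi,\eta$ be the horizontal lifts of
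two holomorphic coordinate fields on $S$, and let $v$ be a local
holomorphic section of $V$. The brackets of these three fields lie in $V$,
so the equation $d\Omega(\xi,\eta,v)=0$ reads
$\Omega([\xi,\eta],v)=v\bigl(\Omega(\xi,\eta)\bigr)$. The holomorphic
function $\Omega(\xi,\eta)$ is locally constant on the compact fibres.
Therefore $[\xi,\eta]=0$.
\end{remark}

\subsection{Deformations of a normal subvariety}

To finish the proof of Theorem \ref{main} (i), suppose that $S$ is a disc
and that one fibre is normal. We show that $\nu:\tilde\cX\to\cX$ is an
isomorphism, so that all fibres are smooth.

The normal fibre is smooth by Proposition \ref{submersion}. Hence the
analytic set $\pi(\Sigma)\subset S$ is discrete. Let $x\in X_s$, let $t$
be a coordinate centred at $s$, and let
$h\in(\nu_*\calo_{\tilde\cX})_x$. Near $x$, the coherent sheaf
$\nu_*\calo_{\tilde\cX}/\calo_\cX$ is supported in $\{t=0\}$. So
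$t^nh\in\calo_{\cX,x}$ for some $n\ge0$, which we take minimal. If $n>0$,
then $t^nh$ vanishes on the reduced fibre $X_s$, and is therefore
divisible by $t$ in $\calo_{\cX,x}$. This contradicts minimality. Hence
$h\in\calo_{\cX,x}$. \qed

\section{Isometries are holomorphic.}\label{isometries}

\subsection{Proof of Theorem \ref{main} (iii)}

Let $\nu:\tilde X\to M$ be the immersion, and put $f=\phi\circ\nu$. By
part (ii), the germ of $X$ at a point $x$ is a finite union of completely
geodesic submanifolds $X_j$, complex for every $L$.

\medskip

{\bf Step 1: $\phi$ extends locally to a $C^\infty$ map on $M$.} An
isometry takes minimizing geodesics to minimizing geodesics. Hence there
is a homogeneous map $A:\bigcup_jT_xX_j\to T_{\phi(x)}M$ such that
\begin{equation}\label{exp}
\phi(\exp_xv)=\exp_{\phi(x)}(Av)
\end{equation}
for small $v$. In any Riemannian manifold,
$t^{-1}\operatorname{dist}(\exp tu,\exp tv)\to|u-v|$ as $t\to0^+$. So
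$|Au-Av|=|u-v|$, even when $u,v$ are tangent to different branches. As
$A0=0$, the map $A$ preserves scalar products, and hence linear relations.
It therefore extends to a linear map on $T_xM$, and \eqref{exp} gives the
required extension. In particular, $f$ is a smooth isometric immersion.

\medskip

{\bf Step 2: $f$ is holomorphic.} Fix $L$ and a component $Y$ of
$\tilde X$ of dimension $d>0$, with K\"ahler form $\omega=\nu^*\omega_L$.
In an orthonormal frame $e_1,Le_1,\dots,e_d,Le_d$ of $Y$,
\[
f^*\omega_L\wedge\omega^{d-1}
=\frac1d\sum_{a=1}^d g\bigl(L\,df(e_a),\,df(Le_a)\bigr)\,\omega^d
\;\le\;\omega^d
\]
by the Cauchy--Schwarz inequality. The two sides have the same integral
over $Y$, because $f$ is homotopic to $\nu$. So equality holds everywhere,
and $L\,df(e_a)$, $df(Le_a)$ are equal unit vectors. Thus $df$ commutes
with $L$.

\medskip

{\bf Step 3: $\phi$ is holomorphic at the singular points.} Let $F$ be one
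of the components, in $L$-holomorphic coordinates, of the extension from
Step 1. It is $C^\infty$ near $x$, and holomorphic on each $X_j$ by
Step~2. Expand $F$ at $x$ in $L$-holomorphic coordinates $z$ and their
conjugates, and let $F_n$ be the sum of the Taylor terms of degree $<n$
which do not involve $\bar z$.

Substitute a holomorphic parametrization $z=z(u)$ of $X_j$, with $z(0)=0$.
A term involving $\bar z$ produces only terms involving $\bar u$, and the
Taylor series of $F|_{X_j}$ has no such terms. Hence $F-F_n$ vanishes to
order $n$ at $x$ on every $X_j$. The maximal ideal $\mathfrak m$ of
$\calo_{X,x}$ maps onto that of $\calo_{X_j,x}$. So the class of
$(F|_{X_j})_j$ in the finitely generated $\calo_{X,x}$-module
\[
Q=\Bigl(\bigoplus_j\calo_{X_j,x}\Bigr)\Big/\calo_{X,x}
\]
lies in $\bigcap_n\mathfrak m^nQ$, which is zero by Krull's intersection
theorem. Thus $F|_X\in\calo_{X,x}$. The proof of Theorem \ref{main} is
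complete. \qed

\subsection{Appendix: maps which preserve lengths}

One may also read ``isometry'' as ``map preserving the lengths of
curves''. Deformations through such maps are holomorphic as well.

\begin{proposition}\label{lengths}
Let $\phi_t:X\to M$, $t\in[0,1]$, be a homotopy starting at the inclusion.
Assume that none of the maps $f_t=\phi_t\circ\nu$ increases the length of
a curve. Then $\phi_1$ is holomorphic for every induced complex structure.
\end{proposition}

\begin{proof}
Step 2 needs only $|df|\le1$, and it applies to Lipschitz maps: the
integral is homotopy invariant by smoothing, and a Lipschitz solution of
the Cauchy--Riemann equations is holomorphic. So each $f_t$ is an
isometric immersion, holomorphic for all $L$, and completely geodesic by
Lemma \ref{gray}. Hence $\phi_1$ satisfies \eqref{exp}, with
$A=df_1\circ(d\nu)^{-1}$ on each $T_xX_j$. By Step 3, it is enough to
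extend $A$ to a linear map.

The holomorphic maps $(\tilde X,I)\to(M,I)$, with the compact-open
topology, form a complex space \cite{Do}. Those constant on the fibres of
$\nu$ form an analytic subset. Keeping $f_0$ and $f_1$, we may therefore
replace $f_t$ by a path running along a chain of holomorphic discs in this
subset. The new maps $f_t$ are holomorphic for all $L$, by Lemma
\ref{homologous} applied to the components of their graphs in
$\tilde X\times M$.

The curvature of $M$ satisfies $R(Jw,IJw)=-R(Jw,JIw)=-R(w,Iw)$. Hence the
curvature of $f_t^*TM$ has zero contraction with the K\"ahler form of
$(\tilde X,I)$. On a compact manifold, holomorphic sections of such a
bundle are parallel (Bochner; see \cite[Theorem III.1.9]{Ko}). Applying
this to $\partial_tf_t$, we get
$\nabla_t\,df_t(u)=\nabla_u\,\partial_tf_t=0$ for all $u\in T\tilde X$. The
curve $t\mapsto f_t(y)$ is the same for all $y\in\nu^{-1}(x)$, and we have
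shown that $A$ is the restriction of Levi-Civita transport along it. This
transport is linear.
\end{proof}

\begin{corollary}\label{descent}
Suppose that every map $\Psi_t$ of Proposition \ref{moser} descends to a
bijection $X_{\gamma(0)}\to X_{\gamma(t)}$. Then these bijections are
isomorphisms of complex varieties, for every induced complex structure.
\end{corollary}

\begin{proof}
The descended maps form a homotopy, since
$\tilde X_{\gamma(0)}\times[0,1]\to X_{\gamma(0)}\times[0,1]$ is a
quotient map. Apply Proposition \ref{lengths} to $\gamma|_{[0,t]}$ and to
the reverse path.
\end{proof}

\section{Normalization cannot be omitted.}\label{examples}

Let $P$ be a K3 surface with a hyperk\"ahler metric. The group
$\operatorname{Aut}P$ acts faithfully on $H^2(P,\mathbb Z)$, so it is
countable. Let $T$ be a flat hyperk\"ahler torus of complex dimension $2$.

\begin{example}\label{wedge}
For $b\in P$, consider the connected trianalytic subvariety
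\[
X_b=(P\times b)\cup(b\times P)\subset P\times P .
\]
In local coordinates $x-b$, $y-b$, $b$, the equations of $X_b$ do not
involve $b$. So the $X_b$ form a locally trivial, hence flat, family over
$P$ with reduced fibres. An isomorphism $X_b\to X_{b'}$ maps components to
components, and sends the only singular point $(b,b)$ to $(b',b')$. It
therefore gives an automorphism of $P$ taking $b$ to $b'$. Thus
$X_{b'}\not\cong X_b$ for all but countably many $b'$.
\end{example}

In this example $\Psi$ is $(x,b)\mapsto(x,b')$ on one sheet and
$(b,y)\mapsto(b',y)$ on the other. The two preimages of the singular point
go to the distinct smooth points $(b,b')$ and $(b',b)$. This locates the
error in \cite[Proposition 4.8 (ii), (iii)]{V2}: transport need not
preserve the singular set, and the metric completion of the smooth locus
is $\tilde X$ rather than $X$.

\begin{example}
Let $\tau\in T$ have order two. The involution
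$\sigma(x,y,z)=(y,x,z+\tau)$ of $P\times P\times T$ has no fixed points
and preserves the hyperk\"ahler structure. In the quotient, the
trianalytic subvarieties $Y_b=(X_b\times T)/\sigma$ again form a locally
trivial family. Each $Y_b$ is {\em irreducible}. Its normalization is
$P\times T$, where the preimage of the singular set is $b\times T$. An
isomorphism $Y_b\to Y_{b'}$ lifts to an automorphism of $P\times T$ taking
$b\times T$ to $b'\times T$. Holomorphic maps $P\to T$ are constant, so
this automorphism maps $P\times0$ onto some $P\times z$. Once more $b'$
must lie in the countable orbit of $b$.
\end{example}

\begin{remark}\label{nonreduced}
In Definition \ref{family}, the intermediate fibres have to be
subvarieties too. Take local coordinates $x=(x_1,x_2)$, $y=(y_1,y_2)$ on
the first two factors of $T^3$, and a coordinate $z$ on a disc through $0$
in the third. As $t\to0$ in this disc, the trianalytic subvarieties
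\begin{gather*}
(T\times0\times0)\cup(0\times T\times t),\\
(T\times0\times0)\cup(0\times T\times0)\cup\{(0,0,t)\}
\end{gather*}
have the same non-reduced flat limit, given near the origin by the ideal
$(x_iy_j,\,zx_i,\,zy_j,\,z^2)$. So they lie in one connected component of
the Douady space, although their normalizations are not isomorphic.
\end{remark}

\end{document}
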